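\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbf R}
\newcommand{\dett}{{\det}_2\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}{\large\bf Truncated Wiener-Hopf Operators with Arbitrary\\[1ex]
Real Zeros and Fisher-Hartwig Singularities}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction and statement of results}

Widom \cite{W} found the inverse and determinant of the truncated Wiener-Hopf operator $W_\al(\s)$ on $L^2(0,\al)$, with exponentially small error as $\al\to\infty$, when $\s$ has two simple real zeros or one double zero. We do this for any number of real zeros of any multiplicities, uniformly as the zeros collide. We then let the orders be complex. For symbols with any number of Fisher-Hartwig singularities we prove the Wiener-Hopf form of the Basor-Tracy conjecture, and we obtain the complete asymptotic expansion of the determinant.

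We begin with notation and the regular case. Put $\hat k(\xi)=\int e^{ix\xi}k(x)\,dx$, let $\check f$ be the inverse transform of $f$, and let $\tilde f(\xi)=f(-\xi)$. The transform of the restriction of $\check f$ to $\R^\pm$ is denoted by $[f]_\pm$. The operators $W(f)$, $H(f)$, $H_\al(f)$ on $L^2(\R^+)$ have kernels $\check f(x-y)$, $\check f(x+y)$, $\check f(\al+x+y)$, and $W_\al(f)$ is the compression of $W(f)$ to $L^2(0,\al)$. We write $S^m$ for the Sobolev space of functions with $m$ derivatives in $L^2(\R)$.

If $\log\s\in S^1$, set $s=(\log\s)\check{\ }$, $\s_\pm=\exp\,[\log\s]_\pm$, $u=\s_-/\s_+$, and
\begin{equation}\label{GE}
G(\s)=\exp\Big\{\frac1{2\pi}\int(\log\s-\s+1)\,d\xi\Big\},\quad
E(\s)=\exp\Big\{\int_0^\infty x\,s(x)\,s(-x)\,dx\Big\}.
\end{equation}
The Wiener-Hopf version of the Borodin-Okounkov identity \cite{BC,BW} is\footnote{It is proved in \cite{BC} under conditions that hold when $\log\s$ is a Schwartz function. Both sides are continuous functions of $\log\s\in S^1$.}
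\begin{equation}\label{BO}
\dett W_\al(\s)=G(\s)^\al\,E(\s)\,\det\big(I-H_\al(u)H_\al(1/\tilde u)\big).
\end{equation}
Here $\dett$ is the regularized determinant. When $\s-1\in L^1$ one may replace it by $\det$, here and below, provided $-\s+1$ is deleted from the integrands defining the geometric means.

Throughout, $\tau=e^\psi$ is a regular symbol, $\psi_\pm=[\psi]_\pm$ and $\tau_\pm=e^{\psi_\pm}$. For the first two theorems we assume that $e^{\delta|x|}\check\psi\in L^1\cap L^2$ for some $\delta\in(0,1)$, and that
\begin{equation}\label{zeros}
\s(\xi)=t_-(\xi)\,t_+(\xi)\prod_{j=1}^m(\xi-p_j),\qquad
t_+=\frac{\tau_+}{(\xi+i)^\mu},\quad t_-=\frac{\tau_-}{(\xi-i)^\nu}.
\end{equation}
Here $\mu,\nu$ are nonnegative integers with sum $m$, and the real numbers $p_j$ need not be distinct.\footnote{The symbols of \cite{W} have $\mu=\nu=1$. Our $L^2$ condition follows from the hypotheses there, with a smaller $\delta$, whenever the kernel is bounded. This is so in the determinant theorems of \cite{W}.} Define
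\begin{equation}\label{Delta}
\Delta_\al=\sum_{|S|=\mu}\ \frac{\prod_{j\in S}e^{i\al p_j}t_+(p_j)\ \prod_{k\notin S}t_-(p_k)}{\prod_{j\in S,\,k\notin S}(p_j-p_k)},
\end{equation}
summed over subsets $S$ of $\{1,\dots,m\}$. By Laplace's expansion this is the determinant of the values at the $p_j$ of the $m$ functions
\begin{equation}\label{basis}
\xi^l\,t_-(\xi)\quad(0\le l<\nu),\qquad \xi^l\,e^{i\al\xi}\,t_+(\xi)\quad(0\le l<\mu),
\end{equation}
divided by $\prod_{j<k}(p_k-p_j)$. So $\Delta_\al$ is holomorphic in $p=(p_1,\dots,p_m)$ for $|\im p_j|<\delta$, coincident zeros included.

Suppose $\Delta_\al\ne0$. For $g\in L^2(0,\al)$ there is then exactly one function
\begin{equation}\label{F}
F=\hat g-\tau_-\Big[\frac{\hat g}{\tau_-}\Big]_--e^{i\al\xi}\tau_+\Big[\frac{e^{-i\al\xi}\hat g}{\tau_+}\Big]_+
+\ \text{a linear combination of (\ref{basis})}
\end{equation}
that vanishes at the $p_j$, counting multiplicity. Let $T_\al g$ be the restriction to $(0,\al)$ of the inverse transform of $F/\s$.

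\head{Theorem 1.} Let $0<\delta'<\delta$ and let $p$ range over a bounded subset of $\R^m$. If $\al$ is sufficiently large and $|\Delta_\al|\ge e^{-\delta'\al}$, then $W_\al(\s)$ is invertible, and $W_\al(\s)^{-1}-T_\al$ is an integral operator with kernel $O(|\Delta_\al|^{-2}e^{-\delta'\al})$, uniformly on $(0,\al)^2$ and uniformly in $p$.

\medskip
For the determinant put
\[G_0=\exp\Big\{\frac1{2\pi}\,{\rm p.v.}\!\int(\psi-\s+1)\,d\xi-\frac m2-\frac i2\sum p_j\Big\},\quad
E_0=\frac{E(\tau)\,\tau_+(i)^\nu\,\tau_-(-i)^\mu}{(2i)^{\mu\nu}\prod_j t_-(p_j)\,t_+(p_j)}.\]

\head{Theorem 2.} For every $\delta'<\delta$, uniformly for $p$ in bounded subsets of $\R^m$,
\[\dett W_\al(\s)/G_0^\al=E_0\,\Delta_\al+O(e^{-\delta'\al}).\]

\medskip
For the main theorem we assume of $\psi$ only that it belongs to every $S^m$. Let $p_1,\dots,p_r$ be distinct real numbers, write $\xi_j=\xi-p_j$, and let
\begin{equation}\label{FH}
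\s(\xi)=e^{\psi(\xi)}\prod_{j=1}^r\Big(\frac{0-i\xi_j}{1-i\xi_j}\Big)^{a_j}\Big(\frac{0+i\xi_j}{1+i\xi_j}\Big)^{b_j}.
\end{equation}
Powers and logarithms of the factors have their principal values. This fixes $\log\s$, and so $G(\s)$. The exponents range over
\[\Omega=\{(a,b)\in\mathbf C^{2r}:\ \re(a_j+b_j)>-1\ \text{for all }j\},\]
which is exactly the set where $\s$ is locally integrable. With $d_{jk}=i(p_j-p_k)$ we now define
\begin{equation}\label{E}
\begin{split}
E(\s)=E(\tau)&\prod_j2^{-a_jb_j}\exp\big\{a_j\big(\psi_-(p_j-i)-\psi_-(p_j)\big)+b_j\big(\psi_+(p_j+i)-\psi_+(p_j)\big)\big\}\\
\times&\prod_{j\ne k}\exp\big\{a_jb_k\big(2\log(1+d_{jk})-\log d_{jk}-\log(2+d_{jk})\big)\big\}.
\end{split}
\end{equation}
In terms of the Barnes function $\mathsf G$, put $\mathsf B(a,b)=\mathsf G(1+a)\,\mathsf G(1+b)/\mathsf G(1+a+b)$.

The representation (\ref{FH}) is not unique. If $n\in\mathbf Z^r$ and $\sum n_j=0$, the data
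\begin{equation}\label{rep}
a_j-n_j,\qquad b_j+n_j,\qquad \psi+2i\sum n_j\arctan\xi_j
\end{equation}
give the same $\s$. They change $\log\s$ by $i\pi\sum n_j\operatorname{sgn}\xi_j$, and so they multiply $G(\s)$ by $e^{-in\cdot p}$. Let $E_n(\s)$ be (\ref{E}) computed from (\ref{rep}).

\head{Theorem 3.} There are functions $c_{n,k}$ holomorphic on $\Omega$ such that as $\al\to\infty$
\begin{equation}\label{main}
\frac{\dett W_\al(\s)}{G(\s)^\al}\sim\sum_{n\in\mathbf Z^r,\ \sum n_j=0}e^{-i\al\,n\cdot p}\ \al^{\sum(a_j-n_j)(b_j+n_j)}\ \sum_{k=0}^\infty c_{n,k}\,\al^{-k}.
\end{equation}
The coefficient $c_{n,k}$ equals the coefficient $c_{0,k}$ for the data (\ref{rep}), and
\[c_{n,0}=E_n(\s)\prod_j\mathsf B(a_j-n_j,\,b_j+n_j).\]

\medskip
The meaning of (\ref{main}) is this. Given $N$ and a compact subset of $\Omega$, keep the finitely many terms whose exponent of $\al$ has real part greater than $-N$ somewhere on that set. The error is then $O(\al^{-N})$, uniformly on the set. The Basor-Tracy formula \cite{BT} is obtained by keeping the terms with $k=0$ for those $n$ that maximize $\re\sum(a_j-n_j)(b_j+n_j)$. The theorem also covers the degenerate exponents, for which some of the Barnes factors vanish.

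Before \cite{W}, a double zero was treated by Mikaelyan \cite{M}, and two simple zeros of a real symbol by Albeverio and Makarov \cite{AM}. B\"ottcher \cite{B} gave exact formulas for rational symbols and conjectured a Fisher-Hartwig formula for Wiener-Hopf determinants. Sums like (\ref{Delta}) occur in his formulas and in Day's \cite{D}. Jumps were treated in \cite{BSW}. Basor and Widom \cite{BW} proved that for $r=1$, $\psi=0$, $p_1=0$ and $|\re(a\pm b)|<1$,
\begin{equation}\label{pure}
\dett W_\al(\s)/G(\s)^\al\sim(\al/2)^{ab}\,\mathsf B(a,b).
\end{equation}
(Their theorem compares the left side with a pure Toeplitz determinant, whose asymptotics are in \cite{BS}.)

The most general earlier result we know is Kozlowski's \cite{K}. He corrected the constant in the conjecture and found the leading term of (\ref{main}) for analytic $\tau$, under the conditions $|\re(a_j-b_j)|<1$ and $\re(a_j+b_j)>-1/2$, with the range $\re(a_j+b_j)>-1$ indicated when $\s-1\in L^1$. This excludes all zeros of odd order and every case with more than one leading term. For Toeplitz determinants, zeros of integral order are in \cite{BS1}, the single-term formula is in \cite{E}, and the Basor-Tracy conjecture was proved by Deift, Its and Krasovsky \cite{DIK}. Expansions with the periodic structure of (\ref{main}) were conjectured in \cite{K} for Toeplitz determinants and in \cite{IAC} for the sine kernel. For non-integral exponents we do not treat the inverse, or colliding singularities.

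Theorem 1 comes from the classical reduction of the equation $W_\al(\s)f=g$ to a pair of Hankel equations. Theorem 2 comes from continuing (\ref{BO}) analytically in the zeros. For Theorem 3 we follow \cite{BW} in regularizing the symbol, applying (\ref{BO}) for small imaginary exponents, and continuing analytically. The new step is to divide out one homogeneous model operator for each singularity, in such a way that the remaining determinant makes sense for \emph{all} exponents and is of finite rank up to any power of $\al^{-1}$. Its expansion in minors then gives the sum over $n$. Separating local models and expanding in minors is an idea used for isomonodromic tau functions by Gavrylenko and Lisovyy \cite{GL}. The only Fisher-Hartwig result we use is (\ref{pure}), for small imaginary $a$ and $b$.

\sect{2. Proof of Theorem 1}

In this section $C$ denotes various constants depending only on $m$, and all estimates are uniform in $p$. Each of $\tau_\pm^{\pm1}$ and $(\tau_-/\tau_+)^{\pm1}$ is $1$ plus the transform of a function in $e^{-\delta|x|}(L^1\cap L^2)$, because this space is a Banach algebra under convolution.

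Consider pairs $w=(w_+,w_-)$ with $\check w_\pm$ supported on $\R^\pm$, with the norm $\|w\|=\sum_\pm\|e^{\delta|x|/2}\check w_\pm\|_2$. Put
\[F_w=\hat g+\tau_-w_-+e^{i\al\xi}\tau_+w_+,\qquad
Kw=\Big(\Big[e^{-i\al\xi}\frac{\tau_-}{\tau_+}\,w_-\Big]_+,\ \Big[e^{i\al\xi}\frac{\tau_+}{\tau_-}\,w_+\Big]_-\Big).\]
The components of $K$ are Hankel operators whose kernels are shifted by $\al$. By the Schwarz inequality, $\|Kw\|$ and the sup norm of the inverse transform of $Kw$ are both $O(e^{-\delta\al}\|w\|)$.

Identify $z\in\mathbf C^m$ with a pair of polynomials $A,B$ of degrees less than $\nu,\mu$ respectively. Put
\[\ell z=\Big(\frac B{(\xi+i)^\mu},\ \frac A{(\xi-i)^\nu}\Big),\qquad
w^0=-\Big(\Big[\frac{e^{-i\al\xi}\hat g}{\tau_+}\Big]_+,\ \Big[\frac{\hat g}{\tau_-}\Big]_-\Big).\]
Then $\|w^0\|=O(\|g\|_1)$, and the function (\ref{F}) is $F_{w^0+\ell z}$ for a suitable $z$.

Suppose that for some $z$
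\begin{equation}\label{system}
(I+K)w=w^0+\ell z,\qquad F_w\ \text{vanishes at the $p_j$, counting multiplicity}.
\end{equation}
We claim that $\hat f=F_w/\s$ solves $W_\al(\s)f=g$. The first equation says that
\[[F_w/\tau_-]_-=A/(\xi-i)^\nu,\qquad [e^{-i\al\xi}F_w/\tau_+]_+=B/(\xi+i)^\mu.\]
Hence in
\[\hat f=\frac{F_w}{\tau_-}\Big(\frac{\xi-i}{\xi+i}\Big)^\nu\cdot\frac{(\xi+i)^m}{\tau_+\prod(\xi-p_j)}\]
the first factor belongs to the Hardy space of the upper half-plane. It is analytic at the $p_j$ and cancels the poles of the second factor. So $f\in L^2$ and $f$ vanishes on $(-\infty,0)$. In the same way $f$ vanishes on $(\al,\infty)$. The inverse transform of $\s\hat f-\hat g=\tau_-w_-+e^{i\al\xi}\tau_+w_+$ vanishes on $(0,\al)$, which proves the claim.

To solve (\ref{system}), let $\Lambda F\in\mathbf C^m$ be the vector of divided differences $F[p_1,\dots,p_j]$. These are bounded by real derivatives of $F$ of order less than $m$, so $\Lambda F_w=O(\al^m(\|g\|_1+\|w\|))$. The vector $z$ belonging to (\ref{F}) solves $Mz=-\Lambda F_{w^0}$, where $M$ is the matrix of divided differences of (\ref{basis}). Since $\det M=\pm\Delta_\al$ and $M=O(\al^m)$, we have $M^{-1}=O(\al^C/|\Delta_\al|)$ and $\Delta_\al=O(\al^C)$.

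Substituting $w=(I+K)^{-1}(w^0+\ell z')$ in the second condition of (\ref{system}) gives the same linear system for $z'$, except that the matrix is changed by $O(\al^me^{-\delta\al})$ and the right side by $O(\al^me^{-\delta\al}\|g\|_1)$. If $|\Delta_\al|\ge e^{-\delta'\al}$ and $\al$ is large, this system is solvable, and
\[z'-z=O(\eta),\qquad \eta=\al^Ce^{-\delta\al}|\Delta_\al|^{-2}\|g\|_1.\]
Thus $W_\al(\s)$ is onto. Being a compact perturbation of $I$, it is invertible.

The difference $w-(w^0+\ell z)=\ell(z'-z)-Kw$ is $O(\eta)$ in norm, and its inverse transform is uniformly $O(\eta)$. So $\Theta=F_w-F$ satisfies
\[\|\check\Theta\|_\infty+\|\Theta\|_2=O(\eta),\qquad \|\Theta\|_\infty+\|\Theta^{(m)}\|_\infty=O(\al^m\eta).\]
Write $\Theta/\s=\Theta+\Theta(1/\s-1)$. The last term has $L^1$ norm $O(\al^m\eta)$. On a bounded interval containing the zeros this follows from $\Theta(\xi)/\prod(\xi-p_j)=\Theta[p_1,\dots,p_m,\xi]$, and off that interval it follows from the Schwarz inequality. Therefore
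\[\|W_\al(\s)^{-1}g-T_\al g\|_\infty=O(e^{-\delta'\al}|\Delta_\al|^{-2}\|g\|_1).\]
A bound from $L^1$ to $L^\infty$ is a uniform bound on the kernel, so the theorem is proved.

\sect{3. Proof of Theorem 2}

We write $[A,B]_\times$ for the operator matrix $\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$.

\head{Lemma 1.} Let $K_1=[A_1,B_1]_\times$ be Hilbert-Schmidt with operator norm less than $1$. Let $[A_0,B_0]_\times=\Phi K_0\Psi$, where $K_0$ is trace class and $\Phi,\Psi$ are bounded. Then
\[\det\big(I-(A_0+A_1)(B_0+B_1)\big)=\det(I-A_1B_1)\,\det\big(I-K_0\Psi(I-K_1)^{-1}\Phi\big).\]

\head{Proof.} If $K_1$ is trace class, the left side is $\det(I-K_1-\Phi K_0\Psi)$, and we factor out $I-K_1$. Both sides are continuous in $K_1$ for the Hilbert-Schmidt norm.

\medskip
Choose $\eta>0$ with $2m\eta<\min(\delta-\delta',\delta/2)$. Let $p$ range over a bounded box in $\mathbf C^m$ with $|\im p_j|<\eta$. The quotient $\dett W_\al(\s)/G_0^\al$ is a symmetric entire function of $p$.

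Fix $S_0$ with $|S_0|=\mu$. In this section $j$ runs over $S_0$ and $k$ over its complement, unless otherwise stated. Suppose first that the zeros are distinct and that $\im p_j<0<\im p_k$. Then $\s$ is regular, and for $x>0$
\[s(x)=\check\psi(x)-\sum_j\frac{e^{-ip_jx}-e^{-x}}x,\qquad s(-x)=\check\psi(-x)-\sum_k\frac{e^{ip_kx}-e^{-x}}x.\]
For $\re A,\re B>0$ we have
\begin{equation}\label{Frullani}
\int_0^\infty(e^{-Ax}-e^{-x})(e^{-Bx}-e^{-x})\,\frac{dx}x=\log\frac{(1+A)(1+B)}{2(A+B)}.
\end{equation}
Also, the principal value integral of a Fourier transform is $2\pi$ times the mean of the one-sided limits at $0$. These facts give $G(\s)=G_0\exp(i\sum_jp_j)$ and show that $G(\s)^\al E(\s)$ is $G_0^\al E_0$ times the term $S=S_0$ of (\ref{Delta}).

Now move the contour in the Fourier integrals for $u$ and $1/\tilde u$ down to $\im\xi=-\delta$. For $t>0$ their inverse transforms become
\[\sum_j\gamma_je^{-ip_jt}+\rho_1(t),\qquad\sum_k\gamma_ke^{ip_kt}+\rho_2(t).\]
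The residues $\gamma$ are holomorphic wherever the zeros are distinct. The functions $e^{\delta t}\rho_1$ and $e^{\delta t}\rho_2$ are bounded holomorphic $L^2(\R^+)$-valued functions of $p$ in the whole box.

Apply Lemma 1 with $A_1,B_1$ having kernels $\rho_1(\al+x+y)$, $\rho_2(\al+x+y)$, and with
\[K_0=\operatorname{diag}(\gamma_je^{-i\al p_j},\,\gamma_ke^{i\al p_k}),\qquad
\Phi c=\Big(\sum_jc_je^{-ip_jx},\ \sum_kc_ke^{ip_kx}\Big),\]
\[\Psi(\ph_1,\ph_2)=\Big(\int_0^\infty\ph_2\,e^{-ip_jx}dx,\ \int_0^\infty\ph_1\,e^{ip_kx}dx\Big).\]
The matrix $\Psi\Phi$ has $(j,k)$ and $(k,j)$ entries $1/(i(p_j-p_k))$, and its other entries are zero. The operator $K_1$ has Hilbert-Schmidt norm $O(e^{-\delta\al})$ from $e^{\delta x/2}L^2$ to $e^{-\delta x/2}L^2$. Hence $\Psi K_1(I-K_1)^{-1}\Phi$ and $\det(I-A_1B_1)-1$ are holomorphic and $O(e^{-\delta\al})$ throughout the box.

The identity given by (\ref{BO}) and Lemma 1 therefore extends to all distinct $p$ in the box. Expand $\det(I-K_0\Psi\Phi)$ in principal minors. A nonzero minor has equally many indices in $S_0$ and in its complement. So, locally uniformly for distinct $p$,
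\begin{equation}\label{trig}
\dett W_\al(\s)/G_0^\al=\sum_{|S|=\mu}C_S(p)\exp\Big(i\al\sum_{j\in S}p_j\Big)+O(e^{(2m\eta-\delta)\al}).
\end{equation}
The $C_S$ are holomorphic and independent of $\al$, and $C_{S_0}$ is the corresponding coefficient in $E_0\Delta_\al$.

For real $p$ whose subset sums are distinct, the coefficients in (\ref{trig}) are determined by the left side, which does not depend on $S_0$. Since $S_0$ was arbitrary, the sum equals $E_0\Delta_\al$ for these $p$, and hence for all $p$.

Finally let $p^0$ be real, and restrict to the line $p=p^0+\zeta(1,2,\dots,m)$. Choose a radius in $(\eta/4m,\eta/2m)$ whose distance from each of the numbers $|p^0_j-p^0_k|/|j-k|$, for all $j\ne k$, is at least a positive constant depending only on $m$ and $\eta$. On the circle with this radius the zeros are uniformly separated, so (\ref{trig}) holds there uniformly in $p^0$. The error term is holomorphic in the disc, and the maximum principle gives the theorem at $\zeta=0$.

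\sect{4. The model operator}

Call $a,b$ \emph{small} if they are purely imaginary and $|\sin\pi a|,\,|\sin\pi b|\le1/2$. For such exponents and $\ep\ge0$, deforming the contour shows that the inverse transform of $(\ep+i\xi)^b(\ep-i\xi)^{-a}$ is given for $t>0$ by
\[\kappa^\ep_{a,b}(t)=\frac{\sin\pi a}\pi\int_\ep^\infty(y+\ep)^b(y-\ep)^{-a}e^{-ty}\,dy.\]
In particular
\begin{equation}\label{kappa}
\kappa^0_{a,b}(t)=\frac{\sin\pi a}\pi\,\Gamma(1+b-a)\,t^{a-b-1},\qquad
|\partial_t^m\kappa^\ep_{a,b}(t)|\le\frac{m!}{2\pi t^{m+1}}.
\end{equation}
Let $K^{\al,\ep}$ be the operator on $L^2(\R^+)^2$ with kernel
\[[\kappa^\ep_{a,b}(\al+x+y),\ \kappa^\ep_{b,a}(\al+x+y)]_\times.\]
By Hilbert's inequality its norm is at most $1/2$. For $\ep>0$ it is trace class. Since $\kappa^\ep_{a,b}(\al t)=\al^{a-b-1}\kappa_{a,b}^{\ep\al}(t)$, its determinant has the form
\[\det(I-K^{\al,\ep})=d_{a,b}(\ep\al).\]

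Let $R^\al(x,y)$ be the kernel of $K^{\al,0}(I-K^{\al,0})^{-1}$, and put $R=R^1$. By scaling,
\begin{equation}\label{scale}
R^\al(x,y)=\al^{-1}\operatorname{diag}(\al^{a-b},1)\,R(x/\al,y/\al)\operatorname{diag}(\al^{b-a},1).
\end{equation}
After a Laplace transform $K^{1,0}$ is essentially the operator of Borodin and Olshanski \cite{BOl} whose resolvent is the matrix Whittaker kernel. We need the resolvent in the variables $x,y$, and we compute it directly.

\head{Lemma 2.} The kernel $R$ is smooth on $[0,\infty)^2$ and extends meromorphically to all $(a,b)\in\mathbf C^2$, with poles only where $a$ or $b$ is a negative integer. If $|a|,|b|<q$, then for every $m$, locally uniformly off the poles,
\begin{equation}\label{Rbound}
\partial_x^mR(x,y)=O\big((1+x)^{2q+1-m}(1+y)^{2q+1}\big).
\end{equation}

\head{Proof.} Take $a,b$ small, and let $F$ denote the Gauss hypergeometric function. We claim that
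\begin{equation}\label{column}
R_{12}(x,0)=\frac{\Gamma(1+b)}{\Gamma(a)}F(1+b,1-a;1;-x),\quad R_{22}(x,0)=ab\,F(1+a,1-b;2;-x).
\end{equation}
Call the right sides $\ph$ and $\chi$. They belong to $L^2$, so it suffices to check that
\[\chi(x)=\int_0^\infty\kappa^0_{b,a}(1+x+y)\ph(y)\,dy,\quad
\ph(x)=\kappa^0_{a,b}(1+x)+\int_0^\infty\kappa^0_{a,b}(1+x+y)\chi(y)\,dy.\]
We use \cite[7.512.10]{GR}: if $\re(A+c)>0$ and $\re(B+c)>0$, then
\[\int_0^\infty\frac{F(A,B;1;-y)}{(1+x+y)^{1+c}}\,dy=\frac{\Gamma(A+c)\Gamma(B+c)}{\Gamma(1+c)\Gamma(A+B+c)}\,F(A+c,B+c;A+B+c;-x).\]
The first equation is the case $(A,B,c)=(1+b,1-a,a-b)$. For the second, note that $\chi(y)=\frac d{dy}F(a,-b;1;-y)$. Integration by parts cancels the term $\kappa^0_{a,b}(1+x)$ and leaves the case $(A,B,c)=(a,-b,1+b-a)$. This proves (\ref{column}).

Interchanging $a$ and $b$ interchanges the indices $1$ and $2$, and transposition gives $R_{il}(x,y)=R_{3-l,3-i}(y,x)$. So (\ref{column}) determines all entries of $R(x,0)$ and $R(0,y)$.

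Compressing the $e$th component of $K^{\al,0}$ to $(h,\infty)$ gives a translate of $K^{\al+h,0}$. By the resolvent identity, the derivative at $h=0$ of the $(i,l)$ entry of the resolvent kernel is $-R^\al_{ie}(x,0)R^\al_{el}(0,y)$. Thus for $e=1,2$
\[(\partial_\al-\delta_{ie}\partial_x-\delta_{le}\partial_y)R^\al_{il}(x,y)=-R^\al_{ie}(x,0)\,R^\al_{el}(0,y).\]
For $i=l=1$ take $e=2$, integrate over $\al>1$, and use (\ref{scale}). For $i=1$, $l=2$ subtract the two equations. We obtain
\begin{align*}
R_{11}(x,y)&=\int_0^1R_{12}(\lambda x,0)\,R_{21}(0,\lambda y)\,d\lambda,\\
R_{12}(x,y)&=R_{12}(x+y,0)\\
&\quad+\int_0^y\big\{R_{12}(x+y-z,0)R_{22}(0,z)-R_{11}(x+y-z,0)R_{12}(0,z)\big\}\,dz.
\end{align*}
These formulas and their counterparts for $R_{22},R_{21}$ give the smoothness and the continuation.

The hypergeometric functions in (\ref{column}) are $O(|1+x|^q)$ for $\re x\ge-1/2$, locally uniformly in $a,b$. By Cauchy's inequality their $m$th derivatives are $O((1+x)^{q-m})$ for $x\ge0$. Now (\ref{Rbound}) follows from $\lambda/(1+\lambda x)\le1/(1+x)$ in the first formula, and from $1+x\le1+x+y-z\le(1+x)(1+y)$ in the second.

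\medskip
Fix integers $q\ge1$ and $L\ge4q+4$. Let $L^2_s$ be the space of functions on $\R^+$ with $(1+x)^s\ph\in L^2$, and define the Hilbert spaces
\[Y=L^2_L,\qquad X=\{\ph:\ \ph^{(m)}\in L^2_{m-L}\ \text{for }0\le m\le2L\}.\]
We use the same letters for their vector-valued versions.

The squared trace norm of a kernel $k$, as an operator from $L^2_s$ to $X$, is at most a constant times
\begin{equation}\label{trace}
\sum_{m\le2L+1}\iint(1+x)^{2(m-L+1)}(1+y)^{-2s}|\partial_x^mk(x,y)|^2\,dx\,dy.
\end{equation}
Indeed (\ref{trace}) is the squared Hilbert-Schmidt norm into the space $X'$ defined by $\ph^{(m)}\in L^2_{m-L+1}$ for $m\le2L+1$. The embedding $X'\to X$ is Hilbert-Schmidt, because for $m\le2L$ the Sobolev inequality on $(x,2x+1)$ gives
\[(1+x)^{2(m-L)}|\ph^{(m)}(x)|^2\le C(1+x)^{-3}\|\ph\|_{X'}^2.\]

\head{Lemma 3.} Let $R^{[J]}$ be the sum of the terms of degree less than $J$ in the Taylor series of $R$ at $(0,0)$. If $4q+2\le J\le L-2$, the kernel $\al^{-1}(R-R^{[J]})(x/\al,y/\al)$ has trace norm $O(\al^{-J-1})$ from $Y$ to $X$. This holds for $\al\ge1$, locally uniformly for $|a|,|b|<q$ off the poles.

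\head{Proof.} By (\ref{trace}) it is enough to show that the $m$th $x$-derivative of the kernel is
\[O\big(\al^{-J-1}(1+x)^{J-m}(1+y)^J\big).\]
For $x,y\le\al$ and $m\le J$ this is Taylor's theorem. For $x,y\le\al$ and $m>J$ the derivative is $O(\al^{-1-m})$, which suffices because $1+x\le2\al$. If $\max(x,y)>\al$, then by (\ref{Rbound}) the contributions of $R$ and of $R^{[J]}$ are each $O(\al^{-1}(1+x)^{-m}(\max(x,y)/\al)^J)$, which also suffices.

\sect{5. An exact formula for the determinant}

Let $\s$ be as in (\ref{FH}), and put $D_\al(\s)=\dett W_\al(\s)/G(\s)^\al$. This is holomorphic on $\Omega$, since $\s-1$ is holomorphic there with values in $L^1+L^2$. Let $\Omega_q$ be the part of $\Omega$ where all $|a_j|,|b_j|<q$. Let $Z$ be the union of the hyperplanes on which some $a_j$ or $b_j$ is a negative integer.

Define $\s^\ep$ by replacing $0$ with $\ep$ in (\ref{FH}), and put
\[u=\frac{\tau_-}{\tau_+}\prod_j\Big(\frac{\ep+i\xi_j}{1+i\xi_j}\Big)^{b_j}\Big(\frac{\ep-i\xi_j}{1-i\xi_j}\Big)^{-a_j},\quad
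u_j=\frac{(\ep+i\xi_j)^{b_j}}{(\ep-i\xi_j)^{a_j}},\quad h_j=\frac u{u_j}.\]
The function $h_j$ is smooth and nonzero near $p_j$, even when $\ep=0$. The construction that follows is made in two regimes:
\begin{itemize}
\item[(i)] $\ep=0$ and all $|a_j|,|b_j|\le q$;
\item[(ii)] $0\le\ep\le1$ and all exponents are small.
\end{itemize}

Write ``$f\approx h$ at $p$'' if $f-h=O(|\xi-p|^{4L})$. By Hermite interpolation, choose functions of the form $P(\xi)/(\xi-i)^{4L(r+1)}$, with $P$ a polynomial of degree less than $4Lr$, such that for all $j,k$
\begin{equation}\label{jets}
\begin{array}{ll}
f_{j1}\approx\delta_{jk}\,h_j\ \text{ at }p_k,&\qquad g_{j1}\approx\delta_{jk}\ \text{ at }p_k,\\[.5ex]
f_{j2}\approx\delta_{jk}\ \text{ at }-p_k,&\qquad g_{j2}\approx\delta_{jk}/\tilde h_j\ \text{ at }-p_k.
\end{array}
\end{equation}
Their coefficients are holomorphic in the exponents and continuous in $\ep$. Put
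\[\rho_1=u-1-\sum_jf_{j1}\,u_j\,g_{j1},\qquad\rho_2=1/\tilde u-1-\sum_jf_{j2}\,g_{j2}/\tilde u_j.\]

Near $p_j$ the only singular part of $\rho_1$ is $(h_j-f_{j1}g_{j1})u_j$. Its derivatives of order $m\le3L$ are $O(|\xi_j|^{4L-2q-m})$. At infinity $u-1$ and all its derivatives are square integrable, and the other terms decay like $|\xi|^{2q-8L}$. The same applies to $\rho_2$. So $\rho_1$ and $\rho_2$ are bounded in $S^{3L}$. As elements of this space they are holomorphic in the exponents in regime (i) and continuous in $\ep$ in regime (ii). For $\al\ge1$,
\[\iint(1+x)^{2L}(1+y)^{2L}|\check\rho(\al+x+y)|^2\,dx\,dy\le\al^{1-2L}\int t^{6L}|\check\rho(t)|^2\,dt.\]
Hence
\[K_1=[A_1,B_1]_\times=[H_\al(\rho_1),H_\al(\rho_2)]_\times\]
has Hilbert-Schmidt norm $O(\al^{1-L})$ from $L^2_{-L}$ to $L^2_L$. From now on $\al$ is so large that this norm is less than $1/2$ in both regimes.

Let $M_j$ be multiplication by $e^{-ip_jx}$. Define operators between functions with $2r$ components and functions with $2$ components by
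\begin{align*}
\Phi(\ph_{j1},\ph_{j2})_j&=\Big(\sum_jW(f_{j1})M_j\ph_{j1},\ \sum_jW(f_{j2})M_j^{-1}\ph_{j2}\Big),\\
\Psi(\ph_1,\ph_2)&=\big(M_j^{-1}W(\tilde g_{j2})\ph_1,\ M_jW(\tilde g_{j1})\ph_2\big)_j.
\end{align*}
They are bounded on every $L^2_s$, because the convolution kernels decay exponentially. Put
\[N_0=\Psi\Phi-I,\qquad N_\al=\Psi(I-K_1)^{-1}\Phi-I.\]

\head{Lemma 4.} The operator $N_0$ is bounded from $X$ to $Y$, and $N_\al-N_0$ has norm $O(\al^{1-L})$ between these spaces. In this norm both operators are holomorphic in the exponents in regime (i) and continuous in $\ep$ in regime (ii).

\head{Proof.} The assertions about $N_\al-N_0=\Psi K_1(I-K_1)^{-1}\Phi$ follow from $X\subset L^2_{-L}$ and the estimate for $K_1$.

The operator $N_0$ preserves the second index. Its block from $(k,1)$ to $(j,1)$ is
\[M_j^{-1}\big(W(v)-H(\tilde g_{j2})H(\tilde f_{k1})\big)M_k,\qquad v=\tilde g_{j2}f_{k1}-\delta_{jk}.\]
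The Hankel product has an exponentially decaying kernel. By (\ref{jets}) we have $v=(\xi-p_k)^{2L}v_1$, where $v_1$ is rational, has no real poles, and is $O(|\xi|^{-2L})$.

Take $\ph\in X$, extended by zero. The multiplier $(\xi-p_k)^{2L}$ takes $M_k\ph$ to $\pm M_k\ph^{(2L)}\in Y$, plus derivatives of the delta function of order less than $2L$, with coefficients linear in the $\ph^{(l)}(0)$, $l<2L$. The multiplier $v_1$ then takes all these terms into $Y$, since each $\xi^lv_1$ with $l<2L$ has a bounded, exponentially decaying inverse transform.

The blocks with second index $2$ are treated in the same way, using the vanishing of $\tilde g_{j1}f_{k2}-\delta_{jk}$ at $-p_k$. The dependence on the parameters enters only through finitely many coefficients, so the lemma follows.

\medskip
Put $z_j=e^{-i\al p_j}\al^{a_j-b_j}$, and let $\mathcal R_\al$ be the direct sum over $j$ of the operators with kernels
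\begin{equation}\label{Ral}
\al^{-1}\operatorname{diag}(z_j,1)\,R(x/\al,y/\al;\,a_j,b_j)\operatorname{diag}(z_j^{-1},1).
\end{equation}
By Lemma 2 and (\ref{trace}), this is a trace class operator from $Y$ to $X$, holomorphic on $\Omega_q\setminus Z$. For $\ep=0$ we may therefore define
\[\mathcal F_\al=\det(I-A_1B_1)\,{\det}_Y(I-N_\al\mathcal R_\al).\]

\head{Lemma 5.} For all sufficiently large $\al$ and all $(a,b)\in\Omega_q\setminus Z$,
\begin{equation}\label{exact}
D_\al(\s)=E(\s)\prod_j\mathsf B(a_j,b_j)\,\al^{a_jb_j}\cdot\mathcal F_\al.
\end{equation}

\head{Proof.} Both sides are holomorphic on the connected set $\Omega_q\setminus Z$, and the small exponents form a set of uniqueness. So we work in regime (ii), starting with $\ep>0$.

If $f$ and $g$ are bounded and analytic in the lower half-plane, then $H_\al(fvg)=W(f)H_\al(v)W(\tilde g)$ for bounded $v$. Also, $H_\al(u_j)$ and $H_\al(1/\tilde u_j)$ have kernels
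\[e^{-ip_j(\al+x+y)}\kappa^\ep_{a_j,b_j}(\al+x+y),\qquad e^{ip_j(\al+x+y)}\kappa^\ep_{b_j,a_j}(\al+x+y).\]
It follows that
\[[H_\al(u),H_\al(1/\tilde u)]_\times=\Phi K_0\Psi+K_1,\]
where $K_0$ is the direct sum of the model operators $K^{\al,\ep}$ for $(a_j,b_j)$, each conjugated by $\operatorname{diag}(e^{-i\al p_j},1)$. Put $\mathcal R_\al^\ep=K_0(I-K_0)^{-1}$. Applying (\ref{BO}) and Lemma 1, and factoring out $I-K_0$, we get
\begin{equation}\label{eps}
D_\al(\s^\ep)=E(\s^\ep)\prod_jd_{a_j,b_j}(\ep\al)\cdot\det(I-A_1B_1)\,\det(I-N_\al\mathcal R^\ep_\al),
\end{equation}
where the last determinant is taken on $L^2$.

Let $\ep\to0$ with $\al$ fixed. The left side tends to $D_\al(\s)$. Indeed $\s^\ep-1\to\s-1$ in $L^2$, and $G(\s^\ep)\to G(\s)$ by dominated convergence.

By (\ref{kappa}), (\ref{trace}) and dominated convergence, $K_0$ converges in trace norm as an operator from $L^2$ to $X$. The operators $(I-K_0)^{-1}$ and their adjoints converge strongly on $L^2$. So $\mathcal R^\ep_\al$ converges in trace norm from $L^2$ to $X$, and by (\ref{scale}) its limit is $\mathcal R_\al$. By Lemma 4, $N_\al\mathcal R_\al^\ep$ converges in trace norm from $L^2$ to $Y$. The limit has the same determinant on $L^2$ as on $Y$. Thus the product of the last two determinants in (\ref{eps}) tends to $\mathcal F_\al$.

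For the symbol $\s^\ep$ and $x>0$,
\begin{align*}
s(x)&=\check\psi(x)-\sum_ja_je^{-ip_jx}\,\frac{e^{-\ep x}-e^{-x}}x,\\
s(-x)&=\check\psi(-x)-\sum_kb_ke^{ip_kx}\,\frac{e^{-\ep x}-e^{-x}}x.
\end{align*}
As in (\ref{Frullani}),
\[\int_0^\infty e^{-dx}(e^{-\ep x}-e^{-x})^2\,\frac{dx}x=2\log(1+\ep+d)-\log(2\ep+d)-\log(2+d)\]
for $\re d=0$. Comparing with (\ref{E}), we find that $(2\ep)^{\sum a_jb_j}E(\s^\ep)\to E(\s)$.

It remains to find the behavior of $d_{a,b}$ at $0$. Take $r=1$, $\psi=0$, $p_1=0$, so that $E(\s)=2^{-ab}$. For small exponents $|z_1|=1$, and Lemma 3 shows that $\mathcal R_\al=O(\al^{-1})$ in trace norm. Hence $\mathcal F_\al\to1$ as $\al\to\infty$, and in particular $\mathcal F_\al\ne0$ for large $\al$. Then (\ref{eps}) shows that
\[c=\lim_{t\to0}(2t)^{-ab}d_{a,b}(t)\]
exists and that $D_\al(\s)=c\,(\al/2)^{ab}\mathcal F_\al$. By (\ref{pure}), $c=\mathsf B(a,b)$. Using this in (\ref{eps}) for general $\s$ gives (\ref{exact}).

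\sect{6. Proof of Theorem 3}

Until the last two steps, all estimates are uniform on compact subsets of $\Omega_q\setminus Z$.

\medskip\noindent{\it Reduction to a finite determinant.}
Let $\mathcal R_\al^{[J]}$ be obtained by replacing $R$ with $R^{[J]}$ in (\ref{Ral}). It has rank at most $2rJ$. Since $|z_j^{\pm1}|\le\al^{2q}$, its trace norm is $O(\al^{2q})$, and Lemma 3 shows that $\mathcal R_\al-\mathcal R_\al^{[J]}$ has trace norm $O(\al^{2q-J-1})$. Put
\[T=N_\al\mathcal R_\al,\qquad T'=N_0\mathcal R_\al^{[L-2]},\qquad T''=N_0\mathcal R_\al^{[4q+2]}.\]
By Lemma 4, the trace norms satisfy $\|T-T'\|_1=O(\al^{2q+1-L})$ and $\|T-T''\|_1=O(1)$.

The operator $T$ may be large, but $T''$ has rank at most $k_0=2r(4q+2)$, which does not depend on $L$. For any trace class $V$, the $(k+k_0)$th singular value of $T''+V$ is at most the $k$th singular value of $V$. Therefore
\[|\det(I-T''-V)|\le(1+\|T''\|+\|V\|)^{k_0}\,e^{\|V\|_1}.\]
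So the entire function $\det(I-T-\zeta(T'-T))$ is $O(\al^{2qk_0})$ for $|\zeta|\le1/\|T-T'\|_1$. By the Schwarz lemma, its values at $0$ and $1$ differ by $O(\al^{2qk_0+2q+1-L})$. Also $\det(I-A_1B_1)=1+O(\al^{2-2L})$. Lemma 5 now gives
\begin{equation}\label{finite}
D_\al(\s)=E(\s)\prod_j\mathsf B(a_j,b_j)\,\al^{a_jb_j}\cdot\det(I-T')+O(\al^{C-L}),
\end{equation}
where $C$ depends only on $q$ and $r$. We may take $L$ as large as we please.

\medskip\noindent{\it Expansion in minors.}
For $\iota=(j,e,l)$ with $e\in\{1,2\}$ and $0\le l<L-2$, let $\ph_\iota$ be the function equal to $x^l$ in component $(j,e)$ and zero in the others. Then
\[\mathcal R_\al^{[L-2]}=\sum_{\iota,\iota'}\theta_\iota\,r_{\iota\iota'}\,\theta'_{\iota'}\ \ph_\iota\otimes\ph_{\iota'},\qquad
\theta_\iota=\al^{-l-1/2}z_j^{\delta_{e1}},\quad\theta'_\iota=\al^{-l-1/2}z_j^{-\delta_{e1}}.\]
The matrix $(r_{\iota\iota'})$ consists of Taylor coefficients of $R$ and is block diagonal in $j$. The matrix $\nu_{\iota'\iota}=\int\ph_{\iota'}\cdot N_0\ph_\iota\,dx$ is block diagonal in $e$. Neither depends on $\al$. By the Cauchy-Binet formula,
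\[\det(I-T')=\sum_{|U|=|V|}(-1)^{|U|}\,\det r_{U,V}\ \det\nu_{V,U}\ \prod_{\iota\in U}\theta_\iota\prod_{\iota\in V}\theta'_\iota,\]
summed over pairs of index sets $U,V$.

Let $U_{je}$ and $V_{je}$ be the numbers of indices in $U$ and $V$ with given $j,e$. In a nonzero term the two block structures force
\[n_j:=U_{j1}-V_{j1}=V_{j2}-U_{j2},\qquad\sum_jn_j=0.\]
The sum of $l+\frac12$ over $h$ distinct nonnegative integers $l$ is at least $h^2/2$. So the sum of $l+\frac12$ over $U$ and $V$, which is an integer, is at least
\[\tfrac12\sum_j\big(U_{j1}^2+V_{j1}^2+U_{j2}^2+V_{j2}^2\big)\ge\sum_jn_j^2.\]
Each term is therefore a multiple of $\prod_jz_j^{n_j}\al^{-n_j^2}\cdot\al^{-k}$, with $k$ a nonnegative integer. The only term with $n=0$ and $k=0$ comes from the empty sets, and it equals $1$.

Since $ab+n(a-b)-n^2=(a-n)(b+n)$, formula (\ref{finite}) becomes
\begin{equation}\label{expansion}
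D_\al(\s)=\sum_{n,k}c_{n,k}\,e^{-i\al\,n\cdot p}\,\al^{\lambda_{n,k}}+O(\al^{C-L}),\qquad\lambda_{n,k}=\sum_j(a_j-n_j)(b_j+n_j)-k.
\end{equation}
The sum is finite, the $c_{n,k}$ are meromorphic with poles only on $Z$, and
\[c_{0,0}=E(\s)\prod_j\mathsf B(a_j,b_j).\]

Call a point \emph{generic} if the numbers $\re\lambda_{n,k}$ are all distinct there. Generic points are dense in $\Omega$ and in each hyperplane of $Z$. At a generic point off $Z$, the function $D_\al(\s)$ determines the coefficient of every term that is larger than the error. So each $c_{n,k}$ is independent of $L$ and $q$ as soon as its term exceeds the error on an open set. This proves (\ref{main}) on $\Omega\setminus Z$.

\medskip\noindent{\it The degenerate exponents.}
Take a generic point lying on just one hyperplane of $Z$. Choose a small closed polydisc about it whose distinguished boundary misses $Z$, and on which the finitely many $\re\lambda_{n,k}$ in (\ref{expansion}) keep the same strict order.

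For the largest term, the holomorphic functions $D_\al(\s)\,e^{i\al n\cdot p}\al^{-\lambda_{n,k}}$ converge to $c_{n,k}$ off $Z$, uniformly on the distinguished boundary. By the maximum principle they converge throughout the polydisc, so $c_{n,k}$ has no pole there. Subtract this term and repeat. Since $L$ is arbitrary, no $c_{n,k}$ has a pole at a generic point of $Z$ lying on just one hyperplane. Hence every $c_{n,k}$ is holomorphic on $\Omega$.

The remainder in (\ref{main}) is now holomorphic. Every point of $\Omega$ is the center of a small polydisc whose distinguished boundary misses $Z$. The maximum principle therefore extends the error estimate to all compact subsets of $\Omega$.

\medskip\noindent{\it The coefficients.}
Apply what has been proved to the data (\ref{rep}). The determinant is unchanged, and $D_\al$ is multiplied by $e^{i\al n\cdot p}$. Comparing the two expansions at generic points, we see that $c_{n,k}$ equals the coefficient $c_{0,k}$ for the new data. By continuity this holds everywhere. The formula for $c_{n,0}$ now follows from the one for $c_{0,0}$, and the proof is complete.

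\head{Remarks.} (1) If $\s$ is interpreted as a distribution by analytic continuation, $D_\al(\s)$ is holomorphic on the connected set where no $a_j+b_j$ is a negative integer. The proof applies without change to this set in place of $\Omega$.

(2) For given $q$ and $N$, the estimates involve $\psi$ only through its norm in one space $S^m$, and the coefficients retained are continuous in that norm. By approximation, the expansion with error $O(\al^{-N})$ holds for all $\psi\in S^m$. We have not tried to find the least $m$.

\sect{7. Comparison with the formulas of \cite{W}}

In (\ref{zeros}) take $\mu=\nu=1$, with zeros $\pm p$. The factors called $\tau_\pm$ in \cite{W} are our $t_\pm$, and
\[\Delta_\al=\frac{e^{i\al p}\,t_+(p)\,t_-(-p)-e^{-i\al p}\,t_+(-p)\,t_-(p)}{2p}.\]
This is $-i/A$, where $A$ is the constant in Theorem 1 of \cite{W}. So the restriction on $A$ there corresponds to ours on $\Delta_\al$, and the two terms of $\Delta_\al$ give the two terms of Theorem 3 of \cite{W}. At $p=0$,
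\[\Delta_\al=i\,t_-(0)\,t_+(0)\big(\al-i(\log t_+/t_-)'(0)\big),\]
and the last factor is the constant $B$ in Theorems 2 and 4 of \cite{W}. The uniformity of the determinant formula as $p\to0$, which is expected but not proved in \S4 of \cite{W}, is contained in our Theorem 2. For $\s=\xi^2/(1+\xi^2)$ we find $E_0=1/2i$ and $\Delta_\al=i(\al+2)$, in agreement with the exact value $\det W_\al(\s)=e^{-\al}(1+\al/2)$ of \cite{M}.

In the notation (\ref{FH}), two simple zeros have exponents $(1,0)$ at $-p$ and $(0,1)$ at $p$. The Barnes factors in Theorem 3 then vanish except for $n=(0,0)$ and $n=(1,-1)$. These give the same two terms, with relative phase $e^{2i\al p}$.

\end{document}
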